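\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Recovering an abelian variety from its reductions]{Recovering an abelian variety from the groups of points of its reductions}
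\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field. The orders of the groups of points of its reductions determine $A$ up to isogeny, and we ask whether the groups themselves determine $A$ up to isomorphism. We settle this for all $A$ with geometric endomorphism ring $\zz$. The answer is yes when the $\ell$-adic Galois images are open in $\GSp_{2g}$. In every other case there are arbitrarily large families of counterexamples over finite extensions. The first of these occur in dimension $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$. At each prime $\p$ of good reduction, with residue field $k_\p$, we obtain a finite abelian group $A(k_\p)$. The order of this group is an isogeny invariant. By the work of Faltings \cite{faltings}, these orders determine the isogeny class of $A$. For elliptic curves, Hall and Perucca \cite{hp} showed that their prime divisors already suffice.

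The structure of $A(k_\p)$ is not an isogeny invariant, so one may hope to use it to distinguish the members of an isogeny class. We say that $A$ and $B$ over $K$ are \emph{locally equivalent} if $A(k_\p)\simeq B(k_\p)$ as abstract groups for all $\p$ in a set of density one.

Extra endomorphisms give locally equivalent varieties that are not isomorphic. For example, take two elliptic curves with complex multiplication over $K$ by the same maximal order, related by a nonprincipal ideal. They are linked by isogenies of degree prime to any given integer, so they are locally equivalent. Zarhin \cite{zarhin} studied the general phenomenon of nonisomorphic abelian varieties with isomorphic Tate modules at every prime. It cannot occur when the endomorphism ring is $\zz$. This leaves the following.

\begin{question}\label{q}
Suppose that $\End(A_{\bar K})=\zz$. If $B$ is locally equivalent to $A$, is $B$ isomorphic to $A$?
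\end{question}

For isogenous elliptic curves, the densities of primes at which the groups of points differ have been studied by Cullinan and Kaplan \cite{ck}. We know of no previous answer to Question \ref{q} in higher dimension.

We say that $A$ has \emph{full monodromy} if, for every prime $\ell$, the image of its $\ell$-adic Galois representation is open in $\GSp_{2g}(\qq_\ell)$. Our main result is that this condition decides the question.

\begin{ithm}\label{main}
Let $A/K$ satisfy $\End(A_{\bar K})=\zz$. The following are equivalent:
\begin{enumerate}[(a)]
\item $A$ has full monodromy;
\item over every finite extension $K'/K$, any two locally equivalent members of the isogeny class of $A_{K'}$ are isomorphic.
\end{enumerate}
\end{ithm}

Full monodromy is preserved by isogenies and by finite extensions. Theorem \ref{main} therefore follows from the next two statements, each of which is stronger than is needed.

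\begin{ithm}\label{positive}
Let $A/K$ have full monodromy, and let $B/K$ be any abelian variety. If $A(k_\p)$ and $B(k_\p)$ have the same order and the same exponent for all $\p$ in a set of density one, then $A\simeq B$ over $K$.
\end{ithm}

\begin{ithm}\label{negative}
Let $A/K$ satisfy $\End(A_{\bar K})=\zz$, and suppose that its $\ell$-adic Galois image is not open in $\GSp_{2g}(\qq_\ell)$. For every $M\geq1$ there are a finite extension $K'/K$ and principally polarized abelian varieties $A_1,\dots,A_M$ over $K'$, isogenous to $A_{K'}$, such that:
\begin{enumerate}[(i)]
\item the $A_i$ are pairwise nonisomorphic over $\bar K$, even without their polarizations;
\item $A_1(k)\simeq\dots\simeq A_M(k)$ for every prime $\p\nmid\ell$ of $K'$ of good reduction and every finite extension $k/k_\p$.
\end{enumerate}
\end{ithm}

Pink \cite[Theorem 5.14]{pink}, extending work of Serre, proved that $\End(A_{\bar K})=\zz$ implies full monodromy unless $2g$ is an $r$th power or equals $\binom{2r}{r}$ for some odd $r>1$. The excluded dimensions are $g=4,10,16,32,\dots$. On the other hand, Mumford's families \cite[\S4]{mumford} have fibers over number fields that are fourfolds with $\End(A_{\bar K})=\zz$ and without full monodromy; see \cite{noot1,noot2}. We deduce:

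\begin{icor}
Question \ref{q} has a positive answer in dimension $g$ unless $2g$ is an $r$th power or equals $\binom{2r}{r}$ for some odd $r>1$. The smallest dimension in which it has a negative answer is $4$.
\end{icor}

For Mumford's fourfolds, even the conjugacy class of every Galois element on every torsion subgroup does not determine the variety.

\begin{ithm}\label{mumford}
Let $A/K$ be a fourfold whose $\ell$-adic representation is of Mumford's type, as defined in Section \ref{sec:mumford}. For every $M\geq1$ there are a finite extension $K'/K$ and varieties $A_1,\dots,A_M$ isogenous to $A_{K'}$, pairwise nonisomorphic over $\bar K$, with the following property. For every $m\geq1$ and every $\sigma$ in the absolute Galois group of $K'$, the matrices of $\sigma$ on $A_1[m],\dots,A_M[m]$ are conjugate in $\GL_8(\zz/m\zz)$.
\end{ithm}

\begin{rem}
The fields $K'$ in Theorems \ref{negative} and \ref{mumford} come from a compactness argument and are not explicit. They must grow with $M$, since an isogeny class over a fixed number field is finite.
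\end{rem}

As in Katz's work on rational torsion \cite{katz}, we use the Chebotarev density theorem to turn the local hypothesis into a condition on each element of the Galois image, and we view the isogeny class as a set of lattices. The main step is the construction of distinct lattices that no single element can tell apart. It uses only the quartic invariant of a symplectic representation. In particular, we need neither a classification of monodromy groups nor the Mumford--Tate conjecture.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:rephrase} we reduce Theorems \ref{positive} and \ref{negative} to a statement about Lie algebras, Theorem \ref{lie}. Its two parts are proved in Sections \ref{sec:full} and \ref{sec:proper}. Section \ref{sec:mumford} contains the proof of Theorem \ref{mumford}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Galois representations}\label{galois}

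Write $G_K$ for the absolute Galois group of $K$, $T_\ell A$ for the Tate module, and $V=T_\ell A\otimes\qq_\ell$. The image of $G_K$ in $\GL(V)$ is a compact $\ell$-adic Lie group. Let $\g\subseteq\End(V)$ be its Lie algebra. A polarization gives a symplectic form $\omega$ on $V$, which $G_K$ preserves up to the cyclotomic character.

We use the theorems of Faltings \cite{faltings} in the following form. Over every number field of definition, $V$ is semisimple and its commutant is $\End(A)\otimes\qq_\ell$. Two abelian varieties whose Frobenius elements have the same characteristic polynomials at almost all primes are isogenous.

Suppose that $\End(A_{\bar K})=\zz$. Applying these theorems over all finite extensions shows that $V$ is an absolutely irreducible $\g$-module. Hence $\g$ is reductive and its center consists of scalars. The center is nonzero, because the determinant of the representation has infinite image. Therefore
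\begin{equation}\label{shape}
\g=\qq_\ell\cdot 1\oplus\s,\qquad \s\subseteq\spl(V,\omega)\text{ semisimple and absolutely irreducible.}
\end{equation}
The Galois image is open in $\GSp(V)$ exactly when $\s=\spl(V)$.

\subsection{Lattices}

A $\zz_\ell$-lattice $L\subset V$ defines a norm $\|\cdot\|_L$ on $V$, namely the maximum of the absolute values of the coordinates in a basis of $L$. We use the same symbol for the dual norm on $V^*$ and the operator norm on $\End(V)$. Two lattices are \emph{homothetic} if one is a scalar multiple of the other. This happens exactly when their norms are proportional.

If $X$ is invertible and $XL\subseteq L$, then $\ell^m$ kills $L/XL$ if and only if $\ell^mX^{-1}L\subseteq L$. Thus
\begin{equation}\label{exponent}
\text{the exponent of } L/XL \text{ is } \|X^{-1}\|_L.
\end{equation}

The logarithm and exponential are inverse bijections between $1+\ell^2\End(L)$ and $\ell^2\End(L)$. For $X\in\ell^2\End(L)$ we have $\exp(X)-1=XU$, where $U=1+X/2+X^2/6+\cdots$ is an automorphism of $L$. So
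\begin{equation}\label{explog}
(\exp(X)-1)L=XL.
\end{equation}

\section{Lie-theoretic rephrasing}\label{sec:rephrase}

\subsection{Groups of points}

Let $\p\nmid\ell$ be a prime of good reduction, and let $k/k_\p$ have degree $d$. Let $\sigma$ be the $d$th power of a Frobenius element at $\p$. Since $A(k)$ is finite, $\sigma-1$ is invertible on $V$, and
\begin{equation}\label{points}
A(k)[\ell^\infty]\simeq (V/T_\ell A)^{\sigma}\simeq T_\ell A/(\sigma-1)T_\ell A.
\end{equation}
We also have $\#A(k)=\det(1-\sigma\mid V)$.

\begin{lem}\label{cheb}
Suppose that $A(k_\p)$ and $B(k_\p)$ have the same order and the same exponent on a set of primes of density one. Then there is an isogeny $A\to B$ over $K$. Fix one, and use it to regard $L=T_\ell A$ and $L'=T_\ell B$ as lattices in $V$. For every $\ell$ and every invertible $X\in\g$,
\[\|X^{-1}\|_L=\|X^{-1}\|_{L'}.\]
\end{lem}

\begin{proof}
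By the Chebotarev density theorem, the Frobenius elements at the given primes are dense in the image of $G_K$ on $T_\ell A\oplus T_\ell B$. Hence $\det(1-\sigma)$ takes the same value on the two Tate modules for all $\sigma\in G_K$. Applying this to the powers of a Frobenius element shows that the reductions of $A$ and $B$ have the same zeta function at almost all primes. Their factors of weight one agree, so $A$ and $B$ are isogenous.

By \eqref{exponent} and \eqref{points}, the equality $\|(\sigma-1)^{-1}\|_L=\|(\sigma-1)^{-1}\|_{L'}$ holds on a dense subset of the Galois image. By continuity it holds whenever $\sigma-1$ is invertible. For large $m$, the element $\sigma=\exp(\ell^mX)$ lies in the image, and \eqref{explog} applies to both lattices. This gives the result.
\end{proof}

\subsection{Exceptional lattices}

To go in the other direction, we realize lattices by abelian varieties.

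\begin{lem}\label{realize}
Suppose that $\End(A_{\bar K})=\zz$, and let $L_1,\dots,L_M\subset V$ be pairwise nonhomothetic lattices. There are a finite extension $K'/K$ and isogenies $A_{K'}\to A_i$ of $\ell$-power degree such that:
\begin{enumerate}[(i)]
\item every $\sigma\in G_{K'}$ acts on $V$ as $\exp(X)$, for some $X\in\g$ lying in $\ell^2\End(L_i)$ for all $i$;
\item $T_\ell A_i\subset V$ is homothetic to $L_i$;
\item the $A_i$ are pairwise nonisomorphic over $\bar K$.
\end{enumerate}
If $\omega$ comes from a principal polarization and each $L_i$ is self-dual for $\omega$, then each $A_i$ is principally polarized.
\end{lem}

\begin{proof}
The elements of $G_K$ that act through $\bigcap_i(1+\ell^2\End(L_i))$ form an open subgroup $G_{K'}$. This gives (i). Choose $m$ with $\ell^{-m}L_i\supseteq T_\ell A$ for all $i$. Let $A_i$ be the quotient of $A_{K'}$ by the Galois-stable subgroup $\ell^{-m}L_i/T_\ell A$ of $A[\ell^\infty]$. This gives (ii).

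An isomorphism $A_i\to A_j$ over $\bar K$ acts on $V$ as an element of $\End(A_{\bar K})\otimes\qq=\qq$. It therefore makes $L_i$ and $L_j$ homothetic, which proves (iii).

For the last statement, transport the polarization to a $\qq$-polarization of $A_i$ and multiply it by $\ell^{2m}$. The result induces a perfect pairing on every Tate module of $A_i$, so it is a principal polarization.
\end{proof}

\begin{defin}
Two lattices $L,L'\subset V$ are \emph{$\g$-equivalent} if $L/XL\simeq L'/XL'$ for every invertible $X\in\g$ with $XL\subseteq L$ and $XL'\subseteq L'$.
\end{defin}

\subsection{Reduction to a statement about Lie algebras}

\begin{thm}\label{lie}
Let $(V,\omega)$ be a symplectic space over $\qq_\ell$, and let $\g$ be as in \eqref{shape}.
\begin{enumerate}[(1)]
\item If $\s=\spl(V)$ and $\|X^{-1}\|_L=\|X^{-1}\|_{L'}$ for all invertible $X\in\g$, then $L$ and $L'$ are homothetic.
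\item If $\s\neq\spl(V)$, then for every $M$ there are $M$ self-dual lattices that are pairwise $\g$-equivalent and pairwise nonhomothetic.
\end{enumerate}
\end{thm}

\begin{proof}[Theorem \ref{lie} implies Theorems \ref{positive} and \ref{negative}]
In the setting of Theorem \ref{positive}, let $\psi\colon A\to B$ be an isogeny as in Lemma \ref{cheb}. By part (1), we have $\psi(T_\ell A)=\ell^{m_\ell}T_\ell B$ for every $\ell$, where the $m_\ell\geq0$ are almost all zero. Thus $\ker\psi=A[m]$ with $m=\prod_\ell\ell^{m_\ell}$, and $B\simeq A/A[m]\simeq A$.

In the setting of Theorem \ref{negative}, we may assume that $A$ is principally polarized, after a finite extension and an isogeny. Apply Lemma \ref{realize} to the lattices of part (2). The groups $A_i(k)$ have isomorphic prime-to-$\ell$ parts, because the isogenies have $\ell$-power degree. Write the element $\sigma$ of \eqref{points} as $\exp(X)$. Then $X$ is invertible, and by \eqref{explog} the $\ell$-parts are the groups $L_i/XL_i$. These are isomorphic by $\g$-equivalence.
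\end{proof}

\section{Analysis of the full symplectic algebra}\label{sec:full}

\begin{proof}[Proof of Theorem \ref{lie}(1)]
Let $v,v'\in V$ satisfy $\omega(v,v')=1$. Define $Y\in\spl(V)$ by $Yv=v$, $Yv'=-v'$, and $Y=0$ on $\langle v,v'\rangle^\perp$. For $t\neq1$ close to $1$, the element $t-Y\in\g$ is invertible. As $t\to1$, the operator $(t-1)(t-Y)^{-1}$ tends to the projector $x\mapsto\omega(x,v')v$. This projector therefore has the same norm for $L$ as for $L'$:
\[\|v\|_L\,\|\omega(\cdot,v')\|_L=\|v\|_{L'}\,\|\omega(\cdot,v')\|_{L'}.\]
By scaling, this holds whenever $\omega(v,v')\neq0$.

Given nonzero $v_1$ and $v_2$, some $v'$ pairs nontrivially with both. Hence $\|v\|_L/\|v\|_{L'}$ does not depend on $v\neq0$, and the lattices are homothetic.
\end{proof}

\section{Analysis of proper subalgebras}\label{sec:proper}

In this section $\g$ is as in \eqref{shape} with $\s\neq\spl(V)$, and $n=\dim V$. We write $\|\cdot\|$ for the norm of some fixed lattice $L_0$. Changing $L_0$ only changes the constants below.

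\subsection{The quartic invariant}

The trace form of $V$ is nondegenerate on $\s$. So there is a quadratic map $\mu\colon V\to\s$, the moment map, defined by
\[\tr(\mu(v)Y)=\omega(v,Yv)\qquad\text{for all }Y\in\s.\]
Put
\[\varphi(v)=\mu(v)v,\qquad f(v)=\omega(v,\varphi(v))=\tr(\mu(v)^2).\]
The cubic map $\varphi$ is equivariant and the quartic form $f$ is invariant. That is,
\begin{equation}\label{equivariant}
d\varphi_v(Yv)=Y\varphi(v),\qquad df_v(Yv)=0\qquad(Y\in\s).
\end{equation}
The dichotomy in the next proof is standard in the theory of symplectic representations; see for example \cite{knop}.

\begin{lem}\label{quartic}
There is a vector $u\in V$ with $f(u)\neq0$.
\end{lem}

\begin{proof}
It suffices to show that $f$ is a nonzero polynomial, so we may extend scalars to $\bar\qq_\ell$. Choose a Cartan subalgebra and a set of positive roots, and let $\lambda$ be the highest weight of $V$.

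We claim that $2\lambda$ is not a root. If it were, $\lambda$ would vanish on all but one simple factor of $\s$, and so $\s$ would be simple because $V$ is faithful. The only roots of an irreducible root system that are divisible by $2$ in the weight lattice are the long roots in type $C_r$, where $C_1=A_1$. Thus $V$ would be the standard representation of $\spl_{2r}$, and $\s=\spl(V)$. This proves the claim.

The weight spaces for $\lambda$ and $-\lambda$ are lines, and they are dual under $\omega$. Choose generators $v_+$ and $v_-$ with $\omega(v_+,v_-)=1$, and let $v=v_++v_-$. Since $\pm2\lambda$ are not roots, $\omega(v,Yv)=0$ for every root vector $Y$. For $H$ in the Cartan subalgebra, $\omega(v,Hv)=-2\lambda(H)$.

Hence $\mu(v)=-2H_\lambda$, where $H_\lambda$ is dual to $\lambda$ under the trace form. This form is rational and positive definite on the rational span of the coroots, which contains $H_\lambda$. So $f(v)=4\tr(H_\lambda^2)\neq0$.
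\end{proof}

The point of the invariant is that $Xv$ determines $X\varphi(v)$, by a formula that does not depend on $X$. For $v$ with $f(v)\neq0$, define $B_v\in\End(V)$ by
\[B_v(y)=d\varphi_v(y)-\frac{df_v(y)}{2f(v)}\,\varphi(v).\]
This operator depends continuously on $v$.

\begin{lem}\label{covariant}
If $f(v)\neq0$, then $X\varphi(v)=B_v(Xv)$ for all $X\in\g$. In particular $B_v(v)=\varphi(v)$.
\end{lem}

\begin{proof}
Both sides are linear in $X$. For $X\in\s$ the identity is \eqref{equivariant}. For $X=1$ it follows from Euler's identities $d\varphi_v(v)=3\varphi(v)$ and $df_v(v)=4f(v)$.
\end{proof}

\subsection{Bounded intertwiners}

Fix $u$ with $f(u)\neq0$, and put $\theta(a)=\omega(u,au)$ for $a\in\End(V)$. The following is the key step.

\begin{prop}\label{key}
For every $\delta>0$ there is a constant $C$ with the following property. For every invertible $X\in\g$ there are $a,b\in\End(V)$ such that
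\[Xa=bX,\qquad \|a\|,\|b\|\leq C,\qquad |\theta(a)-1|\leq\delta,\qquad|\theta(b)-1|\leq\delta.\]
\end{prop}

\begin{proof}
Suppose not. For each $m\geq1$, choose an invertible $X_m\in\g$ that admits no such pair with $C=m$. All limits below are taken along a fixed nonprincipal ultrafilter on the positive integers, so that every bounded sequence converges.

Let $\Theta\subseteq\qq_\ell^2$ be the set of limits of $(\theta(a_m),\theta(b_m))$, over all bounded sequences $(a_m,b_m)$ with $X_ma_m=b_mX_m$. It is a linear subspace. We will show that $(1,1)\in\Theta$, which contradicts the choice of the $X_m$.

\medskip\noindent\textbf{Step 1: a limit of the graphs.}
By the theory of elementary divisors, there are bases $(x_{m,i})_i$ and $(y_{m,i})_i$ of $L_0$ with
\[X_mx_{m,i}=s_{m,i}\,y_{m,i},\qquad |s_{m,1}|\leq\dots\leq|s_{m,n}|.\]
Their limits $(x_i)$ and $(y_i)$ are again bases of $L_0$. We denote dual bases by a star. Let $r$ be the largest index with $x_r^*(u)\neq0$. Rescaling $X_m$ does not change $\Theta$, so we may assume that $s_{m,r}=1$.

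The graph of $X_m$ in $V\times V$ has the bounded basis
\[(x_{m,i},\,s_{m,i}y_{m,i})\quad(i\leq r),\qquad (s_{m,i}^{-1}x_{m,i},\,y_{m,i})\quad(i>r).\]
The limits of these vectors are linearly independent. Let $R$ be their span. Similarly, the space of pairs $(\xi,\eta)\in V^*\times V^*$ with $\xi=\eta\circ X_m$ has the bounded basis
\[(s_{m,i}x^*_{m,i},\,y^*_{m,i})\quad(i\leq r),\qquad (x^*_{m,i},\,s_{m,i}^{-1}y^*_{m,i})\quad(i>r).\]
Its limit is a basis of
\[R^\perp=\{(\xi,\eta):\xi(v)=\eta(v')\text{ for all }(v,v')\in R\},\]
since it consists of $n$ independent elements of this $n$-dimensional space. A limit of points on the graphs is annihilated by $R^\perp$, and hence lies in $R$.

\medskip\noindent\textbf{Step 2: three properties of $R$.}
\begin{enumerate}[(A)]
\item There is a $y$ with $(u,y)\in R$. Moreover $(x_r^*,y_r^*)\in R^\perp$.
\item If $(u,y)\in R$, then $(\varphi(u),B_uy)\in R$.
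\item If $(v,v')\in R$ and $(\xi,\eta)\in R^\perp$, then
$\big(\omega(u,v)\,\xi(u),\ \omega(u,v')\,\eta(u)\big)\in\Theta$.
\end{enumerate}

Property (A) holds because $u$ lies in the span of $x_1,\dots,x_r$ and $s_{m,r}=1$.

For (B), write $(u,y)=\lim(u_m,X_mu_m)$. Then $f(u_m)\neq0$ for almost all $m$ in the sense of the ultrafilter. For such $m$, Lemma \ref{covariant} gives $X_m\varphi(u_m)=B_{u_m}(X_mu_m)$. So the points $(\varphi(u_m),X_m\varphi(u_m))$ tend to $(\varphi(u),B_uy)$.

For (C), write $(v,v')=\lim(v_m,X_mv_m)$ and $(\xi,\eta)=\lim(\eta_m\circ X_m,\eta_m)$, using bounded sequences. Define
\[a_m(x)=\eta_m(X_mx)\,v_m,\qquad b_m(x)=\eta_m(x)\,X_mv_m.\]
These operators are bounded and satisfy $X_ma_m=b_mX_m$. They give the stated element of $\Theta$.

\medskip\noindent\textbf{Step 3: $\Theta$ contains $(1,0)$ or $(1,1)$.}
Suppose first that some $(\xi,\eta)\in R^\perp$ has $\xi(u)\neq0$ and $\eta(u)=0$. Take $y$ as in (A). By (B), we may apply (C) with $(v,v')=(\varphi(u),B_uy)$. We obtain $(f(u)\xi(u),0)\in\Theta$.

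Otherwise there is a scalar $\kappa$ with $\xi(u)=\kappa\eta(u)$ for all $(\xi,\eta)\in R^\perp$. This says that $(u,\kappa u)\in R$. By (B) and Lemma \ref{covariant}, we get $(\varphi(u),\kappa\varphi(u))\in R$. Apply (C) to this element and to $(\xi,\eta)=(x_r^*,y_r^*)$. We obtain
\[\big(f(u)\xi(u),\ \kappa f(u)\eta(u)\big)=f(u)\,x_r^*(u)\cdot(1,1)\in\Theta.\]

\medskip\noindent\textbf{Step 4: adjoints.}
Let $a^\dagger$ denote the adjoint of $a$ with respect to $\omega$. We have $(t+Y)^\dagger=t-Y$ for $t\in\qq_\ell$ and $Y\in\s$, so $X_m^\dagger\in\g$. We also have $\theta(a^\dagger)=-\theta(a)$.

Steps 1--3 apply to any sequence of invertible elements of $\g$, and in particular to $X_m^\dagger$. The equation $X_m^\dagger a=bX_m^\dagger$ is equivalent to $X_mb^\dagger=a^\dagger X_m$. It follows that $\Theta$ contains $(0,1)$ or $(1,1)$. Together with Step 3, this shows that the subspace $\Theta$ contains $(1,1)$.
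\end{proof}

\subsection{A family of lattices}

We now build lattices on which a small perturbation of the identity acts through a single matrix entry. The next lemma does not involve $\g$.

\begin{lem}\label{family}
Let $u\in V$ and $w\in V^*$ be nonzero, with $w(u)=0$. Let $j\geq1$ and $C>0$. There are pairwise nonhomothetic lattices $\Lambda_c$ and scalars $t_c$, indexed by the integers $0\leq c<\ell^j$, such that
\[(1+t_ca)\Lambda_0=\Lambda_c\]
for every $a\in\End(V)$ with $\|a\|\leq C$ and $|w(au)-1|\leq\ell^{-j}$. If $w=\omega(u,\cdot)$, the $\Lambda_c$ can be taken to be self-dual.
\end{lem}

\begin{proof}
Choose a basis $e_1=u,e_2,\dots,e_n$ such that $e_1,\dots,e_{n-1}$ span $\ker w$ and $w(e_n)=1$. In this basis, $w(au)$ is the matrix entry $a_{n1}$. Choose $D\geq0$ so that $\|a\|\leq C$ forces all entries of $a$ to lie in $\ell^{-D}\zz_\ell$. Take $N>j+D$, and put
\[\Lambda_0=\langle \ell^{-N}e_1,\ e_2,\dots,e_{n-1},\ \ell^Ne_n\rangle.\]
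A matrix maps $\Lambda_0$ into itself as soon as its $(n,1)$ entry lies in $\ell^{2N}\zz_\ell$ and all its other entries lie in $\ell^N\zz_\ell$. The condition on the $(n,1)$ entry is also necessary.

Let $E$ send $e_1$ to $e_n$ and the other basis vectors to $0$. Define
\[t_c=c\,\ell^{2N-j},\qquad \Lambda_c=(1+t_cE)\Lambda_0.\]
Since $E^2=0$, the equality $\Lambda_c=\Lambda_{c'}$ forces $t_c-t_{c'}\in\ell^{2N}\zz_\ell$, and hence $c=c'$. The $\Lambda_c$ are therefore distinct. They have the same covolume, so they are pairwise nonhomothetic.

Let $a$ be as in the statement, and write $t=t_c$. Consider
\[h=(1+tE)^{-1}(1+ta)=1+t(a-E)-t^2Ea.\]
Every entry of $h-1$ has valuation at least $2N-j-D>N$. Its $(n,1)$ entry is $t(a_{n1}-1)-t^2a_{11}$, which has valuation at least $\min(2N,\,4N-2j-D)=2N$. So $h\Lambda_0\subseteq\Lambda_0$. Equality holds because $\det h$ is a unit. This proves that $(1+ta)\Lambda_0=\Lambda_c$.

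If $w=\omega(u,\cdot)$, choose $e_2,\dots,e_{n-1}$ to be a symplectic basis of $\langle e_1,e_n\rangle^\perp$. Then $\Lambda_0$ is self-dual. Moreover $E(x)=\omega(x,e_n)e_n$, so $1+t_cE$ is a symplectic transvection, and every $\Lambda_c$ is self-dual.
\end{proof}

\subsection{Proof of Theorem \ref{lie}(2)}

Take $u$ as in Lemma \ref{quartic}, and choose $j\geq1$ with $\ell^j\geq M$. Let $C$ be given by Proposition \ref{key} for $\delta=\ell^{-j}$. Lemma \ref{family}, with $w=\omega(u,\cdot)$, gives $\ell^j$ pairwise nonhomothetic self-dual lattices $\Lambda_c$.

Let $X\in\g$ be invertible, and choose $a$ and $b$ as in Proposition \ref{key}. Both $1+t_ca$ and $1+t_cb$ carry $\Lambda_0$ onto $\Lambda_c$, and
\[X\Lambda_c=X(1+t_ca)\Lambda_0=(1+t_cb)X\Lambda_0.\]
Thus $1+t_cb$ carries the pair $(\Lambda_0,X\Lambda_0)$ onto the pair $(\Lambda_c,X\Lambda_c)$. In particular, if $X$ maps one of the $\Lambda_c$ into itself, then it does so for all of them, and the groups $\Lambda_c/X\Lambda_c$ are all isomorphic. \qed

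\section{Exceptional fourfolds of Mumford's type}\label{sec:mumford}

Write $F=\bar\qq_\ell$. The $\ell$-adic representation of a fourfold is of \emph{Mumford's type} if $\g=\qq_\ell\cdot 1\oplus\s$, where $\s_F\simeq\mathfrak{sl}_2^3$ acts on $V_F$ as the tensor product $W_1\otimes W_2\otimes W_3$ of the three standard representations. This representation is irreducible, so $\End(A_{\bar K})=\zz$.

To prove Theorem \ref{mumford}, we need a version of Proposition \ref{key} with $a=b$. We obtain it by a dimension count.

For $y=(y_1,y_2,y_3)\in\pp(\mathfrak{sl}_2)^3$, put
\[\cA_y=F[y_1]\otimes F[y_2]\otimes F[y_3]\subset\End(V_F).\]
Each $F[y_i]$ is spanned by $1$ and $y_i$, so $\cA_y$ is a commutative algebra of dimension $8$.

\begin{lem}\label{count}
There are $u\in V$ and $w\in V^*$ such that $w(u)=0$, but $w(\cA_yu)\neq0$ for all $y$.
\end{lem}

\begin{proof}
The quadric $w(u)=0$ in $V\times V^*$ has dimension $15$, and its $\qq_\ell$-points are Zariski dense. So it suffices to show that
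\[Z=\{(y,u,w):w(\cA_yu)=0\}\]
has dimension at most $14$ over $F$.

A nonscalar $2\times2$ matrix has a cyclic vector. Hence $V_F$ and $V_F^*$ are both free of rank one over $\cA_y$. After choosing generators, the fiber of $Z$ above $y$ becomes $\{(p,q)\in\cA_y^2:pq=0\}$.

The locus where exactly $i$ of $y_1,y_2,y_3$ are nilpotent has dimension $6-i$. On it, $\cA_y$ is a product of $2^{3-i}$ copies of the local algebra
\[S_i=F[x_1,\dots,x_i]/(x_1^2,\dots,x_i^2).\]
Let $z_i$ be the dimension of $\{(p,q)\in S_i^2:pq=0\}$. The pairs in which $p$ or $q$ is a unit form a set of dimension $2^i$. For the pairs in the maximal ideal we have the following.
\begin{itemize}
\item For $i=0$ and $i=1$, they form sets of dimensions $0$ and $2$.
\item For $i=2$, there are six coordinates and one nontrivial equation, giving dimension $5$.
\item For $i=3$, the linear coefficients must satisfy $p_sq_t+p_tq_s=0$ for $s\neq t$. As a linear system in $(q_1,q_2,q_3)$, this has rank $3$ if $p_1p_2p_3\neq0$, and rank $2$ for every other nonzero $(p_1,p_2,p_3)$. Its solution set in $F^6$ therefore has dimension $3$. Eight further coordinates remain, giving dimension at most $11$.
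\end{itemize}
We obtain these upper bounds:
\[
\begin{array}{c|cccc}
i&0&1&2&3\\\hline
z_i&1&2&5&11\\
6-i+2^{3-i}z_i&14&13&14&14
\end{array}
\]
Hence $\dim Z\leq14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mumford}]
The map $y\mapsto\cA_y$ is a morphism from a projective variety to a Grassmannian, so its image is closed. Let $\mathcal Y$ be the set of $\qq_\ell$-subspaces $\cA\subset\End(V)$ with $\cA\otimes F=\cA_y$ for some $y$. It follows that $\mathcal Y$ is compact.

Every $X\in\g$ lies in a member of $\mathcal Y$. Indeed, write $X=t+Y_1+Y_2+Y_3$ over $F$, with $t$ a scalar and $Y_i$ in the $i$th simple factor of $\s_F$. If all the $Y_i$ are nonzero, they generate an algebra $\cA_y$ containing $X$. This algebra is defined over $\qq_\ell$, because the Galois group of $F/\qq_\ell$ permutes the $Y_i$. Such $X$ are dense in $\g$, and the general case follows by compactness.

Take $u$ and $w$ as in Lemma \ref{count}. The function
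\[\cA\longmapsto\max\{|w(au)|:a\in\cA,\ \|a\|\leq1\}\]
is continuous and positive on $\mathcal Y$, so it has a positive lower bound. Hence there is a constant $C$ such that every $X\in\g$ commutes with some $a$ satisfying $\|a\|\leq C$ and $w(au)=1$.

Apply Lemma \ref{family} with this $C$ and with $\ell^j\geq M$. Then apply Lemma \ref{realize} to $M$ of the lattices $\Lambda_c$. Let $\sigma\in G_{K'}$ act on $V$ as $\exp(X)$, and choose $a$ as above. The map $1+t_ca\colon\Lambda_0\to\Lambda_c$ is an isomorphism that commutes with $\sigma$. So the $T_\ell A_i$ are isomorphic as $\zz_\ell[\sigma]$-modules.

At every prime other than $\ell$, the Tate modules of the $A_i$ are isomorphic as Galois modules, since the isogenies have $\ell$-power degree. Reducing modulo $m$ gives the theorem.
\end{proof}

\end{document}
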